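\documentclass[10pt,reqno]{amsart}
\usepackage{times,fullpage,amsmath,amsthm,amssymb,url}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\R}{\mathrm{R}}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pr}{pr}
\newcommand{\uAut}{\underline{\Aut}}
\newcommand{\uHom}{\underline{\Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
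\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Products of stable varieties: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatt, Ho, Patakfalvi and Schnell proved that taking products defines a finite \'etale map between moduli stacks of stable varieties. We give a short proof of their theorem in three steps: (a) a product of two families is stable exactly when both factors are, (b) the factors of an infinitesimal deformation of a product are found by pushing forward its structure sheaf, and (c) the product decompositions of $Z$ form a closed subscheme of the automorphism scheme of $Z\times Z$. The proof uses neither cotangent complexes nor covering stacks, and it does not need the moduli stack to be proper. We also replace the differential geometry in their unique decomposition theorem by a rigidity argument, which applies to singular stable varieties as well.
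\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The moduli stack of stable curves has a counterpart in every dimension: the moduli stack $\Mbar$ of {\em stable varieties}, whose theory in characteristic $0$ is laid out in \cite{Kol23}. Its connected components are in general hard to describe, so it is useful to know how they behave under natural operations. Van Opstall \cite{vO05} determined the components that contain a product of curves. Bhatt, Ho, Patakfalvi and Schnell \cite{BHPS13} then treated products of arbitrary stable varieties.

The purpose of this paper is to prove their results by elementary means. Fix a field $k$ of characteristic $0$, and write $\M(X)$ for the connected component of $\Mbar$ containing a stable variety $X$ over $k$. The fiber product of families gives a morphism
\[ \Prod_{X,Y}:\M(X)\times\M(Y)\to\M(X\times Y), \]
and the main theorem of \cite{BHPS13} is the following.

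\begin{theorem}[{\cite[Theorem 1.1]{BHPS13}]}]
\label{mainthm:local}
For all stable varieties $X$ and $Y$ over $k$, the morphism $\Prod_{X,Y}$ of Deligne--Mumford stacks is finite, \'etale and surjective.
\end{theorem}

The degree of this cover counts ways of writing $X\times Y$ as a product. Call a stable variety {\em indecomposable} if it has positive dimension and, over $\overline{k}$, is not a product of two stable varieties of positive dimension. The next two statements are proved in \cite[Theorems 1.2 and 1.3]{BHPS13} for smooth varieties, and the singular case is left open there. Our argument needs no smoothness.

\begin{theorem}
\label{mainthm:global}
Let $X$ and $Y$ be indecomposable stable varieties. Then $\Prod_{X,Y}$ is an isomorphism if $\M(X)\neq\M(Y)$, and an $S_2$-torsor if $\M(X)=\M(Y)$.
\end{theorem}

\begin{theorem}
\label{mainthm:unique}
A stable variety over $\overline{k}$ is a product of indecomposable stable varieties, and this decomposition is unique up to the order of the factors.
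\end{theorem}

\subsection*{Comments on proofs}
Theorem \ref{mainthm:local} presents three difficulties.

The first is that stable families must satisfy Koll\'ar's condition on the reflexive powers of the dualizing sheaf. In \cite{BHPS13} this is handled by passing to the canonical covering stacks of Abramovich and Hassett \cite{AH11}. These do not commute with products, so the deformations of $X^{\mathrm{can}}\times Y^{\mathrm{can}}$ have to be compared with those of $(X\times Y)^{\mathrm{can}}$. The later work on fibrations \cite{Pat16} and on Fano varieties \cite{Pap24} also uses covering stacks. We instead split an arbitrary flat deformation first, and check Koll\'ar's condition afterwards. It passes from a product to a factor by restriction to the smooth locus of the other factor.

The second is to split a flat deformation $\cZ$ of $X\times Y$. In \cite{BHPS13} this is done by comparing obstruction classes in derived algebraic geometry. We write the factors down: their structure sheaves are the direct images of $\cO_\cZ$ under the two continuous projections. One boundary map has to vanish, and it does because it is a derivation. The device of pushing forward the structure sheaf of a deformation is classical; see Wahl \cite{Wah76}. The role of derivations with values in $\R^1p_*\cO$ is also known from the deformation theory of a morphism $p$; see \cite{Hor76}, \cite{Ran91}, \cite[Theorem 33]{Kol15} and \cite[Proposition 3.10]{BHPS13}. The first-order case is \cite[Theorem 2.2]{vO05}.

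The third is finiteness. In \cite{BHPS13} it is deduced from the properness of the components of $\Mbar$, which rests on the minimal model program and on boundedness \cite{HMX18}. We note that a decomposition $Z=X\times Y$ is recorded by the involution of $Z\times Z$ that exchanges the two $Y$-coordinates, so finiteness of automorphism schemes is enough. The underlying description of a product by a binary operation is borrowed from universal algebra \cite{CJT64}.

As a result, the only input from moduli theory is that $\Mbar$ is a separated algebraic stack, locally of finite type. No statement from \cite{BHPS13} is used.

The proof of Theorems \ref{mainthm:global} and \ref{mainthm:unique} for smooth varieties in \cite{BHPS13} relies on K\"ahler--Einstein metrics, the Uhlenbeck--Yau theorem, and a splitting theorem of Beauville. Ours uses only that the identity map of a stable variety cannot be deformed. Rigidity of morphisms was applied to products of curves in \cite[\S 2]{vO05}. Cancellation and decomposition problems for products have a literature of their own, for instance \cite{Fuj81,Ura81,Hor85} and \cite[\S 4]{BSV25}, and we make no claim of priority for Theorem \ref{mainthm:unique} as a statement about varieties without vector fields.

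\subsection*{Organization of the paper}
In \S\ref{sec:stable} we recall the definitions and compare the stability of a product with that of its factors. Theorem \ref{mainthm:local} is proved in \S\ref{sec:local}. Theorems \ref{mainthm:global} and \ref{mainthm:unique} are proved in \S\ref{sec:global}.

\subsection*{Notation}
The field $k$ has characteristic $0$. Base schemes are noetherian $k$-schemes, which is no loss because $\Mbar$ is locally of finite type. A {\em vector field} on a $k$-scheme $X$ is a $k$-linear derivation $\cO_X\to\cO_X$. We write $\uHom_S(X,Y)$ and $\uAut_S(X)$ for the functors of morphisms and automorphisms. For $X$ and $Y$ flat and projective over $S$, they are separated $S$-schemes, locally of finite type \cite{Gro61}.

\section{Stable varieties and the product map}
\label{sec:stable}

This section puts Koll\'ar's condition in a form that is local in the smooth topology. We then show that stability passes from two families to their product, and back again.

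\subsection{Stable varieties and stable families}
\label{sec:definitions}

A scheme of finite type over a field is {\em demi-normal} if it is reduced, satisfies Serre's condition $S_2$, and has at worst nodes in codimension one. This property is local in the smooth topology.

Let $X\to S$ be flat and of finite type, with demi-normal fibers. An open subset $j:U\hookrightarrow X$ is {\em big} if $U\to S$ is Gorenstein and $U$ contains every point of codimension $\leq1$ in its fiber. For example, the Gorenstein locus is big. A coherent sheaf $\cF$ on $X$ is {\em relatively $S_2$} if it is flat over $S$ and
\[ \depth(\cF|_{X_s})_x\geq\min(2,\dim\cO_{X_s,x})\qquad\text{for all } s\in S \text{ and } x\in X_s. \]
This condition is preserved by base change \cite[6.7.1]{Gro65}. We recall the depth formula \cite[6.3.1]{Gro65}. If $(R,\fm)\to R'$ is a local map of noetherian local rings, $M$ is a finite $R$-module, and $N$ is a finite $R'$-module that is flat over $R$, then
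\[ \depth_{R'}(M\otimes_RN)=\depth_RM+\depth_{R'/\fm R'}(N/\fm N). \]
It has three standard consequences.
\begin{itemize}
\item[(D1)] If $\cF$ is relatively $S_2$ and $U$ is big, then $\cF=j_*j^*\cF$. Indeed, $\cF$ has depth $\geq2$ at all points outside $U$.
\item[(D2)] If $\cF$ and $\cG$ are relatively $S_2$ on $X$ and $Y$, then so is $\cF\boxtimes\cG$ on $X\times_SY$. Indeed, it is flat over $S$, and both depth and dimension add along $X_s\times Y_s\to X_s$.
\item[(D3)] If $\pi:X'\to X$ is smooth and surjective and $\pi^*\cF$ is relatively $S_2$, then so is $\cF$. Indeed, flatness descends, and the depth and dimension at $x$ equal those at a generic point of $\pi^{-1}(x)$.
\end{itemize}
For $m\in\Z$ and $U$ big, put $\omega_{X/S}^{[m]}=j_*\omega_{U/S}^{\otimes m}$. By (D1) this is independent of $U$. Since $\cO_X=j_*\cO_U$, it is also the double dual of any coherent extension of $\omega_{U/S}^{\otimes m}$, so it is the usual reflexive power; compare \cite[\S 3]{HK04}.

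\begin{definition}
A {\em stable variety} is a proper, geometrically connected, demi-normal scheme $X$ over a field such that $\omega_X^{[m]}$ is an ample line bundle for some $m>0$, and such that the normalization $\overline{X}$ and its conductor divisor $D_X$ form a log canonical pair; see \cite[5.10]{Kol13}. A {\em stable family} is a proper flat morphism $X\to S$ with stable fibers that satisfies {\em Koll\'ar's condition}: each $\omega_{X/S}^{[m]}$ is flat over $S$, and its formation commutes with base change.
\end{definition}

A stable family is projective, since $\omega_{X/S}^{[m]}$ is a relatively ample line bundle for sufficiently divisible $m>0$. We count a point as a stable variety.

\begin{lemma}
\label{lem:kollar}
Let $X\to S$ be flat and of finite type with demi-normal fibers, and let $U\subset X$ be big. Koll\'ar's condition holds if and only if every $\omega_{U/S}^{\otimes m}$ extends to a relatively $S_2$ sheaf on $X$. Such an extension is necessarily $\omega_{X/S}^{[m]}$.
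\end{lemma}

\begin{proof}
Under Koll\'ar's condition, $\omega_{X/S}^{[m]}$ is flat with fibers $\omega_{X_s}^{[m]}$. These are duals of coherent sheaves on $S_2$ schemes, so they are $S_2$. Conversely, a relatively $S_2$ extension remains one after any base change. By (D1), it is therefore the $m$-th reflexive power both before and after the base change.
\end{proof}

\subsection{The moduli stack and automorphisms}

Let $\Mbar$ be the stack of all stable families. It is the disjoint union of the stacks $\overline{\M_h}$ of \cite{BHPS13}, in which the Hilbert function $h$ is fixed. We quote the following part of its construction; see \cite[Theorem 8.1]{Kol23}, and \cite[Proposition 2.50]{Kol23} for separatedness.

\begin{theorem}
\label{thm:moduli}
The stack $\Mbar$ is algebraic, locally of finite type, and separated over $k$.
\end{theorem}

The next lemma is a well-known consequence. It shows in particular that $\Mbar$ is a Deligne--Mumford stack.

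\begin{lemma}
\label{lem:aut}
If $W\to S$ is a stable family, then $\uAut_S(W)$ is finite over $S$. A stable variety has no nonzero vector fields.
\end{lemma}

\begin{proof}
The map $\uAut_S(W)\to S$ is a base change of the diagonal of $\Mbar$, so it is proper. Its fiber $\uAut(W_s)$ acts faithfully on $H^0(W_s,\omega_{W_s}^{[m]})$ when $\omega_{W_s}^{[m]}$ is very ample, so this fiber is affine. Hence the map is finite. Group schemes in characteristic $0$ are reduced, so the tangent space of $\uAut(W_s)$ at the identity is zero. This tangent space is the space of vector fields on $W_s$.
\end{proof}

\subsection{The stability of products and of factors}

The ``if'' part of the following proposition is \cite[Proposition 2.12]{BHPS13}, and the last step of the proof is the computation of \cite[Theorem 3.2]{vO05} and \cite[Lemma 2.9]{BHPS13}. It is the ``only if'' part that lets us do without covering stacks.

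\begin{proposition}
\label{prop:product}
Let $X\to S$ and $Y\to S$ be proper, flat and surjective. Then $Z=X\times_SY$ is a stable family over $S$ if and only if both $X$ and $Y$ are.
\end{proposition}

\begin{proof}
The geometric fibers of $Z$ are connected and reduced exactly when those of $X$ and $Y$ are, so we assume this. The smooth loci $X^\circ$ and $Y^\circ$ over $S$ are then dense in every fiber. Thus
\[ \pi:X\times_SY^\circ\to X \]
is a smooth surjection from an open subset of $Z$. We compare the remaining conditions in turn, each time assuming the earlier ones. By symmetry, when passing from $Z$ to its factors we need only treat $X$.

\smallskip\noindent{\em Demi-normality of fibers.}
This descends from $Z$ to $X$ along $\pi$. Conversely, if it holds for $X$ and $Y$, then $Z_s$ is $S_2$ by (D2). A codimension one point of $Z_s$ lies over a generic point of $X_s$ or of $Y_s$. It therefore lies in $X_s^\circ\times Y_s$ or in $X_s\times Y_s^\circ$, and both are demi-normal.

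\smallskip\noindent{\em Koll\'ar's condition.}
Let $U\subset X$ and $V\subset Y$ be the Gorenstein loci. Then $U\times_SV$ is big in $Z$, and its relative dualizing sheaf is $\omega_{U/S}\boxtimes\omega_{V/S}$. If $X$ and $Y$ satisfy Koll\'ar's condition, then (D2) and Lemma \ref{lem:kollar} show that $Z$ does, and that
\begin{equation}
\label{eq:box}
\omega_{Z/S}^{[m]}\simeq\omega_{X/S}^{[m]}\boxtimes\omega_{Y/S}^{[m]}.
\end{equation}
Conversely, suppose that $Z$ satisfies it. The subset $U\times_SY^\circ$ is big in $X\times_SY^\circ$, and pushing forward from $U$ to $X$ commutes with the flat base change $\pi$. Hence
\[ \omega_{Z/S}^{[m]}\big|_{X\times_SY^\circ}\simeq\pi^*\omega_{X/S}^{[m]}\otimes\pr_2^*\omega_{Y^\circ/S}^{\otimes m}. \]
The left side is relatively $S_2$, and the last factor is a line bundle. By (D3), the sheaf $\omega_{X/S}^{[m]}$ is relatively $S_2$, and Lemma \ref{lem:kollar} applies.

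\smallskip\noindent{\em Ampleness.}
From now on we may take $S$ to be the spectrum of an algebraically closed field. If both factors on the right of \eqref{eq:box} are ample line bundles, then so is the left side. For the converse, restrict \eqref{eq:box} to $X\times\{y\}$ for a closed point $y\in Y^\circ$.

\smallskip\noindent{\em Log canonicity.}
The normalization of $Z$ is $\overline{X}\times\overline{Y}$, with conductor $D_Z=D_X\times\overline{Y}+\overline{X}\times D_Y$. Choose a log resolution $f:X'\to\overline{X}$ of $(\overline{X},D_X)$ and write $f^*(K_{\overline{X}}+D_X)=K_{X'}+\Delta_X$. Do the same for $Y$. The pullback of $K_{\overline{Z}}+D_Z$ to $X'\times Y'$ is $K_{X'\times Y'}+\Delta$, where $\Delta=\Delta_X\times Y'+X'\times\Delta_Y$ has simple normal crossing support. The coefficients of $\Delta$ are at most $1$ exactly when those of $\Delta_X$ and $\Delta_Y$ are.
\end{proof}

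Fiber products therefore define a morphism
\[ \Prod:\Mbar\times\Mbar\to\Mbar. \]
For stable varieties $X$ and $Y$ over $k$, the components $\M(X)$ and $\M(Y)$ have $k$-points, so they are geometrically connected. Their product is then a connected component of $\Mbar\times\Mbar$. It maps to $\M(X\times Y)$, and $\Prod_{X,Y}$ denotes this restriction of $\Prod$.

\section{The local theory}
\label{sec:local}

In this section we show that $\Prod$ is finite \'etale. \'Etaleness comes from \S\ref{sec:split}, and finiteness from \S\ref{sec:dec}.

\subsection{Deformations of a product}
\label{sec:split}

Let $(A,\fm)$ be an artinian local $k$-algebra with residue field $k$. A {\em deformation} of a $k$-scheme $X$ over $A$ is a flat $A$-scheme $\cX$ together with an identification $\cX\otimes_Ak=X$. It has the same topological space $|X|$ as $X$, and it is proper over $A$ if $X$ is proper over $k$.

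\begin{theorem}
\label{thm:split}
Let $X$ and $Y$ be proper $k$-schemes with $H^0(X,\cO_X)=H^0(Y,\cO_Y)=k$ and with no nonzero vector fields. Let $p:|X\times Y|\to|X|$ and $q:|X\times Y|\to|Y|$ be the projections. Then every deformation $\cZ$ of $X\times Y$ over $A$ is a product $\cX\times_A\cY$ of deformations of $X$ and $Y$. The factors and the projections onto them are uniquely determined by $\cZ$:
\begin{equation}
\label{eq:factors}
\cO_\cX=p_*\cO_\cZ,\qquad\cO_\cY=q_*\cO_\cZ.
\end{equation}
\end{theorem}

\begin{proof}
{\em Uniqueness.} Suppose $\cZ=\cX\times_A\cY$. By flatness, $A\to H^0(\cY,\cO_\cY)$ is injective, and $\cO_\cY$ is an iterated extension of $\dim_kA$ copies of $\cO_Y$. Counting dimensions gives $H^0(\cY,\cO_\cY)=A$. Flat base change along $\cX$ now gives $p_*\cO_\cZ=\cO_\cX$. The same argument applies to $q$.

\smallskip\noindent{\em Existence.} We use induction on $\dim_kA$, the case $A=k$ being trivial. Choose $0\neq t\in\fm$ with $\fm t=0$, and put $B=A/(t)$. By induction, $\cZ_B=\cZ\otimes_AB$ is a product $\cX_B\times_B\cY_B$. Since $\cZ$ is flat, the sequence
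\[ 0\to\cO_{X\times Y}\xrightarrow{\ t\ }\cO_\cZ\to\cO_{\cZ_B}\to0 \]
is exact. Apply $p_*$ and put $\cA=p_*\cO_\cZ$. Using \eqref{eq:factors} over $k$ and over $B$, we get an exact sequence of sheaves of $A$-modules
\begin{equation}
\label{eq:push}
0\to\cO_X\xrightarrow{\ t\ }\cA\to\cO_{\cX_B}\xrightarrow{\ \delta\ }\R^1p_*\cO_{X\times Y}=\cO_X\otimes_kH^1(Y,\cO_Y).
\end{equation}

We claim that $\delta=0$. Let $f$ and $g$ be sections of $\cO_{\cX_B}$ over an open set $W$, with images $\bar f$ and $\bar g$ in $\cO_X$. On an affine cover of $p^{-1}W$, lift their pullbacks to sections $f_i$ and $g_i$ of $\cO_\cZ$. Then $\delta(f)$ is the class of the \v{C}ech cocycle $(f_i-f_j)/t$. The identity
\[ f_ig_i-f_jg_j=f_i(g_i-g_j)+g_j(f_i-f_j) \]
shows that $\delta(fg)=\bar f\delta(g)+\bar g\delta(f)$. Moreover, $\delta$ is $A$-linear and its target is killed by $\fm$. Thus $\delta$ factors through a $k$-linear derivation $\cO_X\to\cO_X\otimes_kH^1(Y,\cO_Y)$. Its components in a basis of $H^1(Y,\cO_Y)$ are vector fields on $X$, so they vanish. This proves the claim.

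By \eqref{eq:push}, the sheaf of $A$-algebras $\cA$ is now an extension of $\cO_{\cX_B}$ by the square-zero quasi-coherent ideal $t\cA\simeq\cO_X$. Hence $\cX=(|X|,\cA)$ is an $A$-scheme with $\cX\otimes_AB=\cX_B$. It is flat by the local criterion \cite[Theorem 22.3]{Mat86}: the quotient $\cA/t\cA$ is flat over $B$, and $(t)\otimes_A\cA=\cO_X\to\cA$ is injective. By construction, $p$ lifts to a morphism $\cZ\to\cX$. In the same way we obtain $\cY$ and $\cZ\to\cY$. The resulting map $\cZ\to\cX\times_A\cY$ is a morphism of flat $A$-schemes that is the identity modulo the nilpotent ideal $\fm$, so it is an isomorphism.
\end{proof}

\subsection{The scheme of decompositions}
\label{sec:dec}

Let $Z\to S$ be a stable family and $T$ an $S$-scheme. A {\em decomposition} of $Z_T$ is an ordered pair of stable families $X$, $Y$ over $T$ together with a $T$-isomorphism $Z_T\simeq X\times_TY$. The projections to $X$ and $Y$ are faithfully flat, so a decomposition has no nontrivial automorphisms. The base change of $\Prod$ along the map $S\to\Mbar$ classifying $Z$ is therefore the set-valued functor
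\[ \Dec_{Z/S}(T)=\{\text{decompositions of }Z_T\}/\simeq. \]

\begin{proposition}
\label{prop:finite}
Suppose that $Z\to S$ has a section $o$. Then $\Dec_{Z/S}$ is represented by a closed subscheme of $\uAut_S(Z\times_SZ)$, and it is finite over $S$.
\end{proposition}

\begin{proof}
We write formulas in terms of points with values in $T$-schemes. A decomposition of $Z_T$ defines a $T$-morphism $*:Z_T\times_TZ_T\to Z_T$ by $(x,y)*(x',y')=(x,y')$. This operation satisfies
\begin{equation}
\label{eq:band}
a*a=a,\qquad(a*b)*c=a*c=a*(b*c).
\end{equation}
Conversely, given an operation satisfying \eqref{eq:band}, consider the closed subschemes
\[ X=\{a: a*o=a\},\qquad Y=\{b: o*b=b\} \]
of $Z_T$. By \eqref{eq:band}, the maps $z\mapsto(z*o,o*z)$ and $(a,b)\mapsto a*b$ are inverse isomorphisms between $Z_T$ and $X\times_TY$. As retracts of $Z_T$, the schemes $X$ and $Y$ are proper, flat and surjective over $T$. They are stable families by Proposition \ref{prop:product}, so we have a decomposition. Its operation is the given one, because $(a*b)*(a'*b')=a*b'$. If the operation came from a decomposition, then $X$ and $Y$ are the two slices through $o$, and we recover that decomposition. Thus $\Dec_{Z/S}(T)$ is the set of operations satisfying \eqref{eq:band}.

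For such an operation, $\sigma(a,b)=(a*b,b*a)$ is an involution of $Z_T\times_TZ_T$, because $(a*b)*(b*a)=a$. This identifies $\Dec_{Z/S}$ with the subfunctor of $\uAut_S(Z\times_SZ)$ consisting of those $\sigma=(\sigma_1,\sigma_2)$ for which $\sigma_2(a,b)=\sigma_1(b,a)$ and $\sigma_1$ satisfies \eqref{eq:band}. Each of these conditions equates two morphisms from a fiber power $Z_T^n$ to $Z_T$. It is a closed condition, since $\uHom_S(Z^n,Z)$ is separated over $S$. Finally, $Z\times_SZ$ is a stable family, so $\uAut_S(Z\times_SZ)$ is finite over $S$ by Lemma \ref{lem:aut}.
\end{proof}

\subsection{Proof of the main theorem}

The following statement contains Theorem \ref{mainthm:local}.

\begin{theorem}
\label{thm:main}
The morphism $\Prod:\Mbar\times\Mbar\to\Mbar$ is finite \'etale. Consequently, each $\Prod_{X,Y}$ is finite, \'etale and surjective.
\end{theorem}

\begin{proof}
We may assume that $k$ is algebraically closed. We must show that $D=\Dec_{Z/S}$ is finite \'etale over $S$ for every stable family $Z\to S$ with $S$ of finite type over $k$. This can be checked \'etale locally on $S$. Since the smooth locus of $Z\to S$ surjects onto $S$, we may assume that there is a section. Then $D$ is a finite $S$-scheme by Proposition \ref{prop:finite}.

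Let $d\in D(k)$ lie over $s\in S(k)$, so that $d$ is a decomposition of $Z_s$. Let $\cO_{S,s}\to A$ be a local $k$-algebra map, with $A$ as in \S\ref{sec:split}. Its extensions to local maps $\cO_{D,d}\to A$ correspond to the decompositions of $Z_A$ that extend $d$. By Lemma \ref{lem:aut} and Theorem \ref{thm:split}, there is exactly one way to extend $d$ to a product of flat $A$-schemes. By Proposition \ref{prop:product}, its two factors are stable families. So the map to $A$ extends uniquely. As $A$ was arbitrary, $\widehat{\cO}_{S,s}\to\widehat{\cO}_{D,d}$ is an isomorphism, and $D\to S$ is \'etale.

The morphism $\Prod_{X,Y}$ is the restriction of $\Prod$ to an open and closed substack, so it is finite \'etale too. Its image is open, closed and nonempty in the connected stack $\M(X\times Y)$, so it is surjective.
\end{proof}

\begin{remark}
A reader who grants that the components of $\Mbar$ are proper, as is done in \cite{BHPS13}, can skip Proposition \ref{prop:finite}. The morphism $\Prod_{X,Y}$ is then proper, and it is representable because decompositions have no automorphisms. The second paragraph of the proof above shows that it is \'etale, hence finite.
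\end{remark}

\section{The global theory}
\label{sec:global}

It remains to determine the fibers of $\Prod$. Theorem \ref{mainthm:global} can be checked over $\overline{k}$, so we assume that $k$ is algebraically closed. By Proposition \ref{prop:product}, every direct factor of a stable variety is stable.

\subsection{Rigidity}

We use the absence of vector fields in the following standard form.

\begin{lemma}
\label{lem:rigid}
Let $W$ and $W'$ be stable varieties, let $T$ be a connected $k$-scheme of finite type, and let $f:T\times W\to W'$ be a morphism. If $f_{t_0}:W\to W'$ is an isomorphism for some $t_0\in T(k)$, then $f=f_{t_0}\circ\pr_W$.
\end{lemma}

\begin{proof}
Composing with $f_{t_0}^{-1}$, we may assume that $W'=W$ and that $f_{t_0}$ is the identity. The tangent space of $\uHom_k(W,W)$ at the identity is the space of vector fields on $W$, which is zero. The identity is therefore an isolated reduced point, and the map $T\to\uHom_k(W,W)$ is constant.
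\end{proof}

\subsection{Uniqueness of the decomposition}

By induction on dimension, every stable variety is a product of indecomposable ones. The next theorem gives the uniqueness in Theorem \ref{mainthm:unique}.

\begin{theorem}
\label{thm:unique}
Let $\phi:X_1\times\dots\times X_r\to Y_1\times\dots\times Y_n$ be an isomorphism between products of indecomposable stable varieties. Then $r=n$ and, after renumbering the $Y_j$, the map $\phi$ is a product of isomorphisms $X_i\to Y_i$.
\end{theorem}

\begin{proof}
Use $\phi$ to identify both products with one variety $Z$, and let $q_j:Z\to Y_j$ be the projections. Fix $o\in Z(k)$. Let $F_i\simeq X_i$ and $G_j\simeq Y_j$ be the slices through $o$, obtained by letting only one coordinate vary.

We first show that each $F_i$ lies in some $G_j$. Write $Z=X_i\times W$, where $W$ is the product of the remaining factors, and define
\[ \mu:Z^n\to Z,\qquad\mu(z_1,\dots,z_n)=\big(q_1(z_1),\dots,q_n(z_n)\big). \]
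Consider the endomorphisms
\[ w\mapsto\pr_W\mu\big((x_1,w),\dots,(x_n,w)\big) \]
of $W$, parametrized by the points $(x_1,\dots,x_n)$ of the connected scheme $X_i^n$. Since $\mu(z,\dots,z)=z$, we get the identity when $x_1=\dots=x_n$. By Lemma \ref{lem:rigid} we always get the identity, and so $\mu(F_i^n)\subset F_i$. On the other hand, $\mu(F_i^n)=\prod_jq_j(F_i)$ contains $F_i$. Therefore
\[ F_i=q_1(F_i)\times\dots\times q_n(F_i) \]
as reduced closed subschemes of $Z$. Since $F_i$ is connected and indecomposable, all but one of these factors are points. As $o\in F_i$, this means that $F_i\subset G_j$ for some $j$.

By symmetry, $G_j\subset F_{i'}$ for some $i'$. Distinct slices of one decomposition meet only in $o$, so $i'=i$ and $F_i=G_j$. The two decompositions thus have the same slices. Hence $r=n$, and we may renumber so that $F_i=G_i$. Finally, view $q_i:X_i\times W\to Y_i$ as a family of maps $X_i\to Y_i$ parametrized by $W$. The member given by the slice $F_i=G_i$ is an isomorphism. By Lemma \ref{lem:rigid}, the map $q_i$ is the projection to $X_i$ followed by this isomorphism.
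\end{proof}

\subsection{The degree of the product map}

Let $Z=Z_1\times\dots\times Z_r$ with each $Z_i$ indecomposable. Given any decomposition of $Z$ into two factors, split both into indecomposables and apply Theorem \ref{thm:unique}. This shows that the fiber of $\Prod$ over $Z$ consists of the decompositions
\begin{equation}
\label{eq:subsets}
Z\simeq\prod_{i\in I}Z_i\times\prod_{i\notin I}Z_i,\qquad I\subset\{1,\dots,r\}.
\end{equation}
These $2^r$ decompositions are pairwise non-isomorphic, since they have different slices through a given point.

\begin{proof}[Proof of Theorem \ref{mainthm:global}]
By Theorem \ref{mainthm:local}, the map $\Prod_{X,Y}$ is a finite \'etale cover of a connected stack, so it is enough to examine the fiber over $Z=X\times Y$. The four decompositions in \eqref{eq:subsets} have factors $(\mathrm{pt},Z)$, $(Z,\mathrm{pt})$, $(X,Y)$ and $(Y,X)$. The first two lie outside $\M(X)\times\M(Y)$ for dimension reasons. The third lies in it, and the fourth does exactly when $\M(X)=\M(Y)$.

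If $\M(X)\neq\M(Y)$, the cover has degree $1$ and is an isomorphism. If $\M(X)=\M(Y)$, it has degree $2$, and $S_2$ acts on it by exchanging the two factors of a decomposition. This action is simply transitive on the fiber over $Z$, hence on every fiber. The cover is therefore an $S_2$-torsor.
\end{proof}

\end{document}
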